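\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{question}{Question}
\numberwithin{equation}{subsection}

\newcommand{\F}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}

\title[Explicit Tame Three-Point Covers]{Explicit Tame Three-Point Covers with Alternating and Symmetric Galois Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

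\begin{abstract}
Bell, Booher, Chen and Liu proved that in each characteristic $p\ge5$, infinitely many symmetric groups and infinitely many alternating groups are Galois groups of tame covers of the projective line branched at three points. Their covers are defined over $\F_p$ and $\F_{p^2}$ respectively. We give a self-contained proof, about a page long, using the polynomial $x^{n-1}(2-x)$. It works for every odd $p$ and gives both families over $\F_p$. With a few more explicit functions, we then realize $S_n$ and $A_n$ for all $p\ge5$ and all $n\ge5$, apart from $A_5$ in characteristic $5$, which does not occur.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Tame Three-Point Covers}
Over the complex numbers, a finite group is the Galois group of a connected \'etale cover of $\bP^1-\{0,1,\infty\}$ exactly when it can be generated by two elements. Part of this survives for tamely ramified covers over $\overline{\F}_p$. Grothendieck's specialization theorem \cite[XIII, Cor.~2.12]{SGA1} shows that the condition is still necessary, and that it is sufficient for groups of order prime to $p$. It is not sufficient in general, so groups of order divisible by $p$ need a separate argument.

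Let $F$ be a finite field of characteristic $p$ and $G$ a finite group. A \emph{tame three-point $G$-cover over $F$} is a Galois cover $Y\to\bP^1_F$ with group $G$, with $Y$ smooth, projective and geometrically connected, which is unramified outside $\{0,1,\infty\}$ and has all ramification indices prime to $p$. In particular, the action of $G$ is defined over $F$.

\begin{question}
For which $p$ and $n$ are there tame three-point $S_n$-covers and $A_n$-covers in characteristic $p$, and over which fields?
\end{question}

The main theorem of \cite{BBCL} is the following partial answer.

\begin{thm*}[Bell, Booher, Chen, Liu]
Fix a prime $p\ge5$. Tame three-point $S_n$-covers over $\F_p$ exist for infinitely many $n$, and so do tame three-point $A_n$-covers over $\F_{p^2}$.
\end{thm*}

Their covers are Galois closures of maps from moduli spaces of elliptic curves with $\PSL_2(\F_\ell)$-structure to the $j$-line. To find the Galois groups, they use the results of Bourgain--Gamburd--Sarnak \cite{BGS} and Meiri--Puder \cite{MP} on Markoff triples modulo $\ell$. We prove a stronger statement using only Hensel's lemma and the Galois theory of one polynomial.

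\begin{thmA}\label{thm:A}
Let $p$ be an odd prime, and let $n>2$ satisfy $n\equiv2\pmod{4p}$. Then the splitting fields of
\[
X^n-2X^{n-1}+t\ \text{ over }\F_p(t)\qquad\text{and}\qquad X^n-2X^{n-1}+4u(1-u)\ \text{ over }\F_p(u)
\]
define, respectively, a tame three-point $S_n$-cover and a tame three-point $A_n$-cover over $\F_p$.
\end{thmA}

The ingredients are classical. The first polynomial is a rescaling of the trinomial $X^n-X^{n-1}-T$, the standard example of an $S_n$-extension with three branch points. The passage to $A_n$ through a rational quadratic subfield goes back to Hilbert. Both are explained by Serre \cite[\S\S4.4--4.5]{Serre}, whose treatment is the closest precedent for our proof. What we observe is that this argument, carried out directly over $\F_p$, already yields the theorem of \cite{BBCL}. The congruence on $n$ makes the ramification tame and makes all three branch points of the $A_n$-cover rational.

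There is also earlier work on maps $\bP^1\to\bP^1$ with a single ramification point above each of three branch points. Osserman \cite{Oss06,Oss08} uses linear series to decide when such tame maps exist in characteristic $p$. Their monodromy groups are cyclic, alternating or symmetric, so his results offer another route to covers over $\overline{\F}_p$. Explicit formulas for such maps, including our polynomial, and results on their reduction modulo $p$ appear in \cite[\S\S3--4]{ABEGKM}. Our proof needs neither an existence criterion nor a comparison with characteristic zero.

The polynomial behind Theorem~\ref{thm:A} is $x^{n-2}(2x-x^2)$, a $p$th power times a fixed quadratic. Replacing the quadratic by a few other functions, we reach every degree.

\begin{thmA}\label{thm:B}
Let $p\ge5$ be prime and let $n\ge5$.
\begin{enumerate}
\item There is a tame three-point $S_n$-cover over $\F_p$.
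\item If $(p,n)\ne(5,5)$, there is a tame three-point $A_n$-cover over $\F_{p^2}$.
\item There is no tame three-point $A_5$-cover in characteristic $5$, even over $\overline{\F}_5$.
\end{enumerate}
\end{thmA}

We have not found Theorem~\ref{thm:B} in the literature. The main case is $p\mid n$, where every polynomial of degree $n$ is inseparable or wildly ramified at infinity. The proof combines two known devices. One is Belyi's idea of choosing the exponents in a product so that its logarithmic derivative has very few zeros \cite{Belyi}. The other is the modification of a map by an inseparable function, as in \cite{Oss06}. The groups are identified by a classical theorem of Jordan, which does not depend on the classification of finite simple groups.

\begin{remark}
The introduction of \cite{BBCL} contains two further theorems specifying the degrees obtained there. These are $\ell(\ell\pm3)/4$, or integers within $\sqrt\ell$ of these, for primes $\ell\ge5$ subject to several hypotheses. Theorem~\ref{thm:B} realizes all of those groups over $\F_p$ and $\F_{p^2}$ respectively, with no hypothesis on $\ell$. Those two theorems also identify the monodromy of particular modular curves. Our covers are different ones, and we do not reprove that identification.
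\end{remark}

\begin{remark}
The prime $2$ cannot be included in Theorem~\ref{thm:A}. In characteristic $2$, tame inertia groups have odd order. The quotient of a tame $S_n$-cover by $A_n$ would then be a geometrically connected unramified double cover of $\bP^1$, and there is none.
\end{remark}

\subsection{Organization of the paper}
The whole proof of Theorem~\ref{thm:A}, and hence of the theorem of Bell, Booher, Chen and Liu, is in \S\ref{sec:trinomial}. In \S\ref{sec:all} we prove Theorem~\ref{thm:B}, using some derivatives computed in Appendix~\ref{app}.

\subsection{Notation and Conventions}
We write $k=\overline{\F}_p$, and points are always $k$-points. Let $f\in\F_p(x)$ have degree $n$ and satisfy $f'\ne0$. We put $t=f(x)$ and let $L$ be the Galois closure of $\F_p(x)/\F_p(t)$. The \emph{monodromy group} of $f$ is $G=\Gal(Lk/k(t))$. The action on the $n$ conjugates of $x$ gives inclusions
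\begin{equation}\label{eq:groups}
G\subset\Gal(L/\F_p(t))\subset S_n,
\end{equation}
and $G$ is transitive because $[k(x):k(t)]=n$. The index of the first inclusion is the degree over $\F_p$ of the constant field $L\cap k$. The curve with function field $L$ is geometrically connected over this constant field.

\section{Covers from a single trinomial}\label{sec:trinomial}

We first recall how the fibers of a rational function determine the inertia groups of its Galois closure. We then apply this to $x^{n-1}(2-x)$.

\subsection{Inertia groups}
The following lemma is standard.

\begin{lemma}\label{lem:inertia}
Suppose that the ramification indices $e_1,\dots,e_r$ of $f$ at the points above $b\in\bP^1(k)$ are prime to $p$. Then each inertia group of $Lk/k(t)$ above $b$ is generated by a permutation $\sigma_b$ of cycle type $(e_1,\dots,e_r)$. In particular, it has order prime to $p$, and it is trivial if $f$ is unramified above $b$.
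\end{lemma}

\begin{proof}
Let $z$ be a uniformizer at $b$. In the completion of $k(x)$ at the $i$th point above $b$, the element $z$ is a unit times the $e_i$th power of a uniformizer. By Hensel's lemma the unit is an $e_i$th power, so this completion is $k((z^{1/e_i}))$. The minimal polynomial of $x$ therefore has irreducible factors of degrees $e_1,\dots,e_r$ over $k((z))$, and its splitting field is $k((z^{1/e}))$ with $e=\lcm(e_1,\dots,e_r)$. The inertia group is the Galois group of this extension, which is cyclic. A generator permutes the roots of each irreducible factor in a single cycle.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}\label{ss:proofA}
Let $f(x)=x^{n-1}(2-x)$, so that $L$ is the splitting field of $P(X)=X^n-2X^{n-1}+t$. Since $n\equiv2\pmod p$,
\[
f'(x)=2x^{n-2}(1-x).
\]
Thus $f$ can ramify only at $x=0,1,\infty$, and it sends these points to $t=0,1,\infty$. The zero of $f'$ at $1$ is simple, so the ramification index there is $2$. The indices above $t=0,1,\infty$ are therefore
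\[
(n-1,1),\qquad(2,1,\dots,1),\qquad(n).
\]
Each is congruent to $1$ or $2$ modulo $p$. By Lemma~\ref{lem:inertia}, the extension $Lk/k(t)$ is tame and unramified outside $\{0,1,\infty\}$. Moreover $\sigma_0$ is an $(n-1)$-cycle and $\sigma_1$ is a transposition.

\subsubsection*{The symmetric group}
The transitive group $G$ contains an $(n-1)$-cycle, so it is doubly transitive. As it contains one transposition, it contains all of them, and $G=S_n$. Both inclusions in \eqref{eq:groups} are then equalities. Hence $L$ has constant field $\F_p$ and defines a tame three-point $S_n$-cover over $\F_p$.

\subsubsection*{The alternating group}
Let $x_1,\dots,x_n$ be the roots of $P$. As $n\equiv2\pmod4$, the discriminant of $P$ is
\[
-\prod_{i=1}^nP'(x_i)=-\prod_{i=1}^n2x_i^{n-2}(x_i-1)=-2^nP(0)^{n-2}P(1)=2^nt^{n-2}(1-t).
\]
This is $1-t$ times a square in $\F_p(t)$. The fixed field of $A_n$ is therefore
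\[
\F_p(\sqrt{1-t})=\F_p(u),\qquad\text{where }\sqrt{1-t}=1-2u\text{ and so }t=4u(1-u).
\]
Thus $L/\F_p(u)$ is Galois with group $A_n$, and it is the splitting field of the second polynomial in the theorem. The inertia groups of $Lk/k(u)$ are the intersections with $A_n$ of those of $Lk/k(t)$, so they have order prime to $p$. Above $t=1$ they are trivial, because $\sigma_1$ is a transposition. The only possible branch points are then those above $t=0$ and $t=\infty$, namely $u=0,1,\infty$. Since $L$ has constant field $\F_p$, this is a tame three-point $A_n$-cover over $\F_p$. \qed

\section{Covers in every degree}\label{sec:all}

In this section we assume $p\ge5$ and $n\ge5$. Call $f\in\F_p(x)$ a \emph{tame three-point map} if it is unramified outside $f^{-1}(\{0,1,\infty\})$ and all its ramification indices are prime to $p$. By Lemma~\ref{lem:inertia}, its Galois closure is then tame and unramified outside $\{0,1,\infty\}$. We give a test for this property and tests for the monodromy group, and then apply them to a list of functions.

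\subsection{The logarithmic differential}
Multiplying $f$ by a $p$th power can change its degree, but it does not change $df/f$. This makes the following test convenient.

\begin{lemma}\label{lem:dlog}
Let $f\in\F_p(x)$ be nonconstant, with all zeros and poles on $\bP^1$ of order prime to $p$. Let the zeros of the differential $df/f$ be $P_1,\dots,P_r$, of orders $e_1-1,\dots,e_r-1$. Suppose that $e_i<p$ and $f(P_i)=1$ for all $i$. Then $f$ is a tame three-point map, and the nontrivial cycles of $\sigma_1$ have lengths $e_1,\dots,e_r$.
\end{lemma}

\begin{proof}
Let $Q$ be a point that is neither a zero nor a pole of $f$, and let $e$ be the ramification index there. Differentiating the local expansion of $f$ gives $e-1\le\ord_Q(df/f)$, with equality if $p\nmid e$. The hypothesis forces $e<p$, so equality holds.
\end{proof}

\subsection{Recognizing the monodromy group}
The argument for part (2) of the next lemma is a variant of one in \cite[\S2]{BEF}.

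\begin{lemma}\label{lem:group}
Let $f$ be a tame three-point map of degree $n$, with monodromy group $G$.
\begin{enumerate}
\item If $G$ contains an $m$-cycle with $m>n/2$ and $\gcd(m,n)=1$, then $G$ is primitive.
\item If $\sigma_1$ is a cycle of prime length, and the orders of the zeros and poles of $f$ have greatest common divisor $1$, then $G$ is primitive.
\item We have $G\subset A_n$ if and only if $\sigma_0,\sigma_1,\sigma_\infty$ are all even.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Consider a system of blocks of size $d\le n/2$. The support of the cycle is too large to lie in one block, so the cycle moves every block that meets its support. Such a block contains no fixed point of the cycle. The support is therefore a union of blocks, and $d$ divides both $m$ and $n$. Hence $d=1$.

(2) Suppose that $G$ is imprimitive. There is then a field strictly between $k(t)$ and $k(x)$, so by L\"uroth's theorem $f=g\circ h$ with $g,h\in k(x)$ of degrees greater than $1$. The map $g$ is tame and branched at most over $0,1,\infty$. Suppose it had index $e>1$ at a point $y$ above $1$. Then $f$ would ramify at every point of $h^{-1}(y)$. By hypothesis there could be only one such point, and its index would be the composite number $e\deg h$, a contradiction.

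So $g$ is branched only over $0$ and $\infty$. If it has degree $d$, with $r_0$ distinct zeros and $r_\infty$ distinct poles, the Riemann--Hurwitz formula reads $2d-2=(d-r_0)+(d-r_\infty)$. Thus $r_0=r_\infty=1$. Then $d$ divides the order of every zero and pole of $f$, contrary to the hypothesis.

(3) If the three permutations are even, the fixed field of $G\cap A_n$ is unramified over $k(t)$, so it equals $k(t)$ by the Riemann--Hurwitz formula. The converse is clear.
\end{proof}

\begin{thm}[Jordan; see {\cite[Theorem 13.8]{Wielandt} and \cite{Jones}}]\label{thm:jordan}
A primitive subgroup of $S_n$ containing an $m$-cycle, with $1<m<n$, is $(n-m+1)$-transitive.
\end{thm}

\begin{cor}\label{cor:jordan}
A primitive subgroup of $S_n$ containing an $m$-cycle, with $2\le m\le(n+1)/2$, contains $A_n$.
\end{cor}

\begin{proof}
The group is $m$-transitive, so it contains every $m$-cycle. These generate a nontrivial normal subgroup of $S_n$, and $n\ge5$.
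\end{proof}

\subsection{Polynomials with two zeros}
For most degrees, the classical Belyi polynomials suffice.

\begin{prop}\label{prop:twozeros}
Suppose $n=a+b$, where $a,b$ are coprime positive integers and $p\nmid abn$. Then there is a tame three-point $S_n$-cover over $\F_p$ and a tame three-point $A_n$-cover over $\F_{p^2}$.
\end{prop}

\begin{proof}
Take
\[
f=\frac{n^n}{a^ab^b}\,x^a(1-x)^b,\qquad\text{so that}\qquad\frac{df}{f}=\frac{a-nx}{x(1-x)}\,dx.
\]
The only zero of $df/f$ is a simple one at $a/n$, and $f(a/n)=1$. By Lemma~\ref{lem:dlog}, $f$ is a tame three-point map and $\sigma_1$ is a transposition. Lemma~\ref{lem:group}(2) and Corollary~\ref{cor:jordan} give $G=S_n$. By \eqref{eq:groups}, $L$ defines an $S_n$-cover over $\F_p$.

The permutations $\sigma_0$ and $\sigma_\infty$ have cycle types $(a,b)$ and $(n)$, so exactly one of them is odd. After replacing $t$ by $1/t$ if necessary, the fixed field of $A_n$ is branched exactly at $t=1$ and $t=\infty$. It is therefore $\F_p(\sqrt{c(1-t)})$ for some $c\in\F_p^\times$. Over $\F_{p^2}$ the constant $c$ is a square, and this field becomes $\F_{p^2}(u)$ with $t=4u(1-u)$. As in \S\ref{ss:proofA}, the $A_n$-extension $L\F_{p^2}/\F_{p^2}(u)$ is tame and unramified outside $u=0,1,\infty$.
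\end{proof}

\subsection{The remaining degrees}
Consider the functions
\begin{align*}
f_1&=\frac{(x-1)^{n-3}(x+1)^2(x-2)}{(x+2)^n},&
f_2&=\frac{(3x^2-8x+6)^{n/2}}{x^{n-2}},\\[4pt]
f_3&=\frac{(x+2)^{n-1}(x-2)}{(x+1)^{n-2}(x-1)^2},&
f_4&=\frac{(x-1)^{n-1}\,x}{(x+1)^{n-p+1}(x^2-2)^{(p-1)/2}},\\[4pt]
f_5&=\frac{(x-1)^{n-5}(x-2)^4(x+3)}{(x+1)^{n-5}(x+2)^4(x-3)},&
f_6&=\frac{(x-1)^{n-4}(x^2-3)^2}{(x+1)^{n-6}(x^2-4)^3}.
\end{align*}
We use each only under the hypotheses in its row of Table~\ref{tab}. It is then a $p$th power times a function independent of $n$. For example, $f_1$ and $f_3$ both arise in this way from $(x^3-3x-2)/(x^3-3x+2)$.

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|l|c|c|c|l}
&hypotheses&$\sigma_0$&$\sigma_\infty$&$\sigma_1$&$G$\\\hline
$f_1$&$p\mid n-1$, $4\mid n-2$&$(n-3,2,1)$&$(n)$&$(3)$&$S_n$\\
$f_2$&$p\mid n-1$, $4\mid n-2$&$(\frac n2,\frac n2)$&$(n-2,2)$&$(3)$&$A_n$\\
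$f_3$&$p\mid n$, $n$ odd&$(n-1,1)$&$(n-2,2)$&$(3)$&$S_n$\\
$f_3$&$p\mid n$, $n$ even&$(n-1,1)$&$(n-2,2)$&$(3)$&$A_n$\\
$f_4$&$p\mid n$, $n$ even&$(n-1,1)$&$(n-p+1,\frac{p-1}2,\frac{p-1}2)$&$(4)$&$S_n$\\
$f_5$&$p\mid n$, $n$ odd, $p\ge7$&$(n-5,4,1)$&$(n-5,4,1)$&$(5)$&$A_n$\\
$f_6$&$p\mid n$, $n$ odd, $p=5$, $n\ge15$&$(n-4,2,2)$&$(n-6,3,3)$&$(4,2)$&$A_n$
\end{tabular}
\medskip
\caption{Cycle types and monodromy groups. Fixed points of $\sigma_1$ are omitted.}\label{tab}
\end{table}

\begin{prop}\label{prop:table}
In each row of Table~\ref{tab}, the function is a tame three-point map of degree $n$, with the stated cycle types and monodromy group.
\end{prop}

\begin{proof}
The degree, the tameness and the cycle types follow from Lemma~\ref{lem:dlog}, whose hypotheses are checked in Appendix~\ref{app}.

We next show that $G$ is primitive. For $f_1$, $f_2$ and $f_5$ we use Lemma~\ref{lem:group}(2). Indeed, $f_1$ and $f_5$ have a simple zero, while $f_2$ has a double pole and a zero of odd order $n/2$. For $f_3$ and $f_4$ we apply Lemma~\ref{lem:group}(1) to the $(n-1)$-cycle $\sigma_0$. For $f_6$ we apply it to $\sigma_0^2$, which is an $(n-4)$-cycle with $\gcd(n-4,n)=1$ because $n$ is odd.

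A permutation with $r$ cycles, counting fixed points, has sign $(-1)^{n-r}$. By Lemma~\ref{lem:group}(3), we have $G\subset A_n$ exactly in the rows marked $A_n$. It remains to show that $G\supset A_n$ in every row. Corollary~\ref{cor:jordan}, applied to $\sigma_1$, does this except in two cases.

The first is $f_5$ with $n=7$. Here $G\subset A_7$ is $3$-transitive by Theorem~\ref{thm:jordan}, and $\sigma_0$ has order $4$. So $|G|$ is divisible by $\lcm(210,4)=420$, and $[A_7:G]\le6$. The group $A_7$ is simple and has order greater than $6!$, so $G=A_7$.

The second is $f_6$. Theorem~\ref{thm:jordan}, applied to $\sigma_0^2$, shows that $G$ is $5$-transitive. As $G$ contains the double transposition $\sigma_1^2$, it contains every double transposition. These generate $A_n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}
Proposition~\ref{prop:twozeros} proves (1) and (2) in the following cases, with
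\[
(a,b)=\begin{cases}
(n-1,\,1)&\text{if }n\not\equiv0,1\pmod p,\\
(n-2,\,2)&\text{if }n\equiv1\pmod p\text{ and $n$ is odd},\\
(\frac n2+1,\,\frac n2-1)&\text{if }n\equiv1\pmod p\text{ and }4\mid n.
\end{cases}
\]
In the last case $a$ and $b$ are consecutive odd numbers, and $(2a,2b)\equiv(3,-1)\pmod p$.

Otherwise, either $p\mid n$, or $n\equiv1\pmod p$ and $n\equiv2\pmod4$. Proposition~\ref{prop:table} then supplies a tame three-point map with $G=S_n$. Unless $(p,n)=(5,5)$, it also supplies one with $G=A_n$. When $G=S_n$, \eqref{eq:groups} shows that $L$ defines an $S_n$-cover over $\F_p$. When $G=A_n$, it shows that the constant field of $L$ lies in $\F_{p^2}$, so $L\F_{p^2}$ defines an $A_n$-cover over $\F_{p^2}$. This proves (1) and (2).

For (3), suppose that $Y$ is a tame three-point $A_5$-cover in characteristic $5$, of genus $g$. Its inertia groups are cyclic of order prime to $5$, so their orders $e_0,e_1,e_\infty$ lie in $\{1,2,3\}$. Therefore
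\[
2g-2=60\left(1-\frac1{e_0}-\frac1{e_1}-\frac1{e_\infty}\right)
\]
is a nonpositive multiple of $10$, which forces $g=1$. The automorphism group of a genus one curve over $\overline{\F}_5$ is an extension of a cyclic group by the abelian group of translations \cite[\S III.10]{Silverman}. It is solvable, so it cannot contain $A_5$. \qed

\appendix
\section{Logarithmic derivative calculations}\label{app}

\subsection{The hypotheses of Lemma~\ref{lem:dlog} for Table~\ref{tab}}
In the formula for each $f_i$, the displayed linear and quadratic factors are separable and pairwise coprime. For $f_2$, this holds because $3x^2-8x+6$ has discriminant $-8$ and constant term $6$. For $f_5$, it holds because $p\ge7$. Hence each $f_i$ has degree $n$, and the orders of its zeros and poles are those listed under $\sigma_0$ and $\sigma_\infty$. The congruences on $n$ show that these orders are prime to $p$.

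The function $f_2$ has a double pole at $\infty$. Every other $f_i$ is a quotient of monic polynomials of degree $n$, so it takes the value $1$ at $\infty$. Below we reduce the exponents modulo $p$, and we use the fact that $(A/B)\,dx$ has order $\deg B-\deg A-2$ at $\infty$.

For $f=f_1$ and for $f=f_3$,
\[
\frac{f'}{f}=\frac1{x-2}-\frac1{x+2}-\frac2{x-1}+\frac2{x+1}=\frac{12}{(x^2-1)(x^2-4)}.
\]
The only zero of $df/f$ is at $\infty$, and it has order $2$. The index there is $3<p$.

For $f=f_2$,
\[
\frac{f'}{f}=\frac{3x-4}{3x^2-8x+6}+\frac1x=\frac{6(x-1)^2}{x(3x^2-8x+6)}.
\]
The only zero of $df/f$ is at $1$, and it has order $2$. We have $f(1)=1$, and the index is $3<p$.

For $f=f_4$,
\[
\frac{f'}{f}=\frac1x-\frac{2x}{x^2-1}+\frac{x}{x^2-2}=\frac{2}{x(x^2-1)(x^2-2)}.
\]
The only zero of $df/f$ is at $\infty$, and it has order $3$. The index there is $4<p$.

For $f=f_5$, where $p\ge7$,
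\[
\frac{f'}{f}=-\frac{10}{x^2-1}+\frac{16}{x^2-4}-\frac{6}{x^2-9}=\frac{-240}{(x^2-1)(x^2-4)(x^2-9)}.
\]
The only zero of $df/f$ is at $\infty$, and it has order $4$. The index there is $5<p$.

For $f=f_6$, where $p=5$,
\[
\frac{f'}{f}=\frac{2x}{x^2-1}-\frac{x}{x^2-3}-\frac{x}{x^2-4}=\frac{x(17-5x^2)}{(x^2-1)(x^2-3)(x^2-4)},
\]
and the numerator equals $2x$ in $\F_5[x]$. Thus $df/f$ has a zero of order $1$ at $0$, a zero of order $3$ at $\infty$, and no others. Since $n$ is odd, $f(0)=9/64=1$ in $\F_5$. The indices are $2$ and $4$, both less than $5$.

\begin{thebibliography}{ABE+18}

\bibitem[ABE+18]{ABEGKM}
J.~Anderson, I.~Bouw, O.~Ejder, N.~Girgin, V.~Karemaker and M.~Manes, \emph{Dynamical Belyi maps}, Women in Numbers Europe II, Springer, 2018; arXiv:1703.08563.

\bibitem[BBCL22]{BBCL}
R.~Bell, J.~Booher, W.~Y.~Chen and Y.~Liu, \emph{Tamely ramified covers of the projective line with alternating and symmetric monodromy}, Algebra Number Theory \textbf{16} (2022), 393--446.

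\bibitem[BEF21]{BEF}
L.~Bary-Soroker, A.~Entin and A.~Fehm, \emph{The minimal ramification problem for rational function fields over finite fields}, arXiv:2106.09126.

\bibitem[Bel02]{Belyi}
G.~V.~Belyi, \emph{A new proof of the three point theorem}, Sb. Math. \textbf{193} (2002), 329--332.

\bibitem[BGS16]{BGS}
J.~Bourgain, A.~Gamburd and P.~Sarnak, \emph{Markoff triples and strong approximation}, C. R. Math. Acad. Sci. Paris \textbf{354} (2016), 131--135.

\bibitem[Jon14]{Jones}
G.~A.~Jones, \emph{Primitive permutation groups containing a cycle}, Bull. Aust. Math. Soc. \textbf{89} (2014), 159--165; arXiv:1209.5169.

\bibitem[MP18]{MP}
C.~Meiri and D.~Puder, \emph{The Markoff group of transformations in prime and composite moduli}, with an appendix by D.~Carmon, Duke Math. J. \textbf{167} (2018), 2679--2720.

\bibitem[Oss06]{Oss06}
B.~Osserman, \emph{Rational functions with given ramification in characteristic $p$}, Compos. Math. \textbf{142} (2006), 433--450.

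\bibitem[Oss08]{Oss08}
B.~Osserman, \emph{Linear series and the existence of branched covers}, Compos. Math. \textbf{144} (2008), 89--106; arXiv:math/0507096.

\bibitem[Ser08]{Serre}
J.-P.~Serre, \emph{Topics in Galois Theory}, 2nd ed., A K Peters, 2008.

\bibitem[SGA1]{SGA1}
A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem[Sil09]{Silverman}
J.~H.~Silverman, \emph{The Arithmetic of Elliptic Curves}, 2nd ed., Springer, 2009.

\bibitem[Wie64]{Wielandt}
H.~Wielandt, \emph{Finite Permutation Groups}, Academic Press, 1964.

\end{thebibliography}

\end{document}
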